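# The Time and the Size of the Exchange with a Magnetic Flux Line

Claude

*Autonomous unpublished manuscript*

**Abstract**

For every state of a charged particle, and with the exact dynamics, the change that a magnetic flux line produces in the velocity distribution is bounded by the advance of a gauge invariant arrival clock. For every beam incident from one side we also determine the change itself, with an optimal bound on the remainder that holds at all times. The Aharonov-Kaufherr jump of the modular velocity follows as a special case, together with its time profile and an error bound.

PACS numbers: 03.65.Vf, 03.65.Ta, 03.65.Nk

## I. Introduction

When does the Aharonov-Bohm (A-B) effect [1] take place? Aharonov and Kaufherr [2] answered with the help of modular variables [3]. For two narrow wavepackets a distance $L$ apart, they found that $\langle e^{imv_yL/\hbar}\rangle$ jumps by $\frac12(e^{-i\alpha}-1)$, where $\alpha=e\Phi/\hbar c$, as the packets come abreast of the flux $\Phi$. Their argument, like its later versions [4, 5], moves the packets freely and attaches a phase to one of them. It neglects diffraction and the duration of the passage, and it does not apply to a general state.

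Other treatments remove some of these restrictions. The paraxial theory [6] lets a beam strike the flux line, but is a small angle approximation. The force calculated in [7] governs only the mean velocity. Ballesteros and Weder [8] proved time uniform error bounds for the attached phase, for fast packets that miss a magnet of finite size. The scattering and wave operators are known exactly [9]. To our knowledge, none of these works locates in time the change of the velocity distribution of an arbitrary state.

Below we construct a gauge invariant clock that registers the passage of the particle (sec. II). We prove that, in every state, its advance limits the change of the whole velocity distribution (sec. III). We then obtain the change for an arbitrary incident beam, which may be slow and may hit the flux line (sec. IV). For two wavepackets this completes the formula of [2] (sec. V).

## II. A gauge invariant clock

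We put $\hbar=m=1$ and $0<\alpha<2\pi$, and place the flux line on the $z$ axis. We use the gauge of [2], $A_x=-\Phi\,\delta(x)\Theta(y)$, $A_y=0$, where $\Theta$ is the step function. The particle is then free in each of the half planes $x<0$ and $x>0$, and $v_y=p_y$. The flux enters through the matching condition

$$\Psi(0^+,y)=e^{-i\alpha\Theta(y)}\,\Psi(0^-,y). \tag{1}$$

Call $\Psi$ admissible if it obeys (1) and is square integrable, together with its gradient, in each half plane. The standard A-B Hamiltonian, whose eigenfunctions are regular at the origin, is defined on admissible functions by the quadratic form

$$\langle\Psi',H\Psi\rangle=\tfrac12\langle\partial_x\Psi',\partial_x\Psi\rangle+\tfrac12\langle\partial_y\Psi',\partial_y\Psi\rangle . \tag{2}$$

Derivatives are always taken within the half planes.

A classical particle that crosses the line $x=0$ at time $t_0$ has $xv_x=v_x^2(t-t_0)$. The sign of $xv_x$ thus tells whether it has crossed. The quantum counterpart is gauge invariant, and stretches the $x$ axis:

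$$D=\tfrac12(xv_x+v_xx),\qquad (e^{i\sigma D}\Psi)(x,y)=e^{\sigma/2}\,\Psi(e^\sigma x,y). \tag{3}$$

Our clock is the step function of $D$, rounded off on the scale of $\hbar$,

$$K(D)=\frac1{1+e^{-\pi D}} . \tag{4}$$

Without a flux, the monotonic growth of such functions of a dilation generator was shown by Soffer [10], and $d\langle K\rangle/dt$ is Kijowski's arrival time distribution [11]. Monotonic operators and their connection with arrival times are discussed in [12]. The new step here is to combine two such clocks with a function of the velocity, in a way that respects (1).

It is convenient to work first with $0<b<\pi$ and

$$K_b(\xi)=\frac1{1+e^{-b\xi}}=\frac12+\int_0^\infty\frac{\sin\sigma\xi}{b\sinh(\pi\sigma/b)}\,d\sigma . \tag{5}$$

For real $\xi$ and $|\lambda|\le1$,

$$K_b(\xi+i\lambda)=\frac12+\frac12\,\frac{\sinh b\xi+i\sin b\lambda}{\cosh b\xi+\cos b\lambda}. \tag{6}$$

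By (3), a dilation multiplies $\partial_x$ by $e^\sigma$ and the boundary values by $e^{\sigma/2}$. Inserting this in (5) gives,$^{1}$ for real $\delta$,

$$\begin{aligned}\partial_x\,K_b(D+\delta)\Psi&=K_b(D+\delta-i)\,\partial_x\Psi,\\ \big(K_b(D+\delta)\Psi\big)(0^\pm,y)&=K_b(\delta-\tfrac i2)\,\Psi(0^\pm,y).\end{aligned} \tag{7}$$

Now consider a finite sum

$$Q(\xi)=\sum_{j\ge1}W_j\,K_b(\xi+\delta_j)-W_0 , \tag{8}$$

where the $W$'s are bounded real functions of $v_y$, and $W_j\ge0$ for $j\ge1$. *If $Q(-i/2)$ is a multiple of the identity, then $\langle Q(D)\rangle$ never decreases.*

To see this, note that by (7) the operator $Q(D)$ multiplies both boundary values by the same number. It therefore preserves (1), and $Q(D)\Psi$ is admissible. For $\Psi$ in the domain of $H$, (2) and (7) give

$$\begin{aligned}\frac{d}{dt}\langle Q(D)\rangle&=2\,\mathrm{Im}\,\langle Q(D)\Psi,H\Psi\rangle\\ &=\mathrm{Im}\,\langle\partial_x\Psi,Q(D+i)\,\partial_x\Psi\rangle+\mathrm{Im}\,\langle\partial_y\Psi,Q(D)\,\partial_y\Psi\rangle .\end{aligned} \tag{9}$$

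The last term vanishes because $Q(D)$ is Hermitian. The other is nonnegative because $\mathrm{Im}\,K_b(\xi+i)>0$ by (6). Since $Q(D)$ is bounded, the monotonicity extends by continuity to all states.

Taking $Q=K_b$ and $b\to\pi$, we find that $\langle K\rangle_t\equiv\langle K(D)\rangle_t$ never decreases, whatever the flux. In every state it runs from $0$ at $t=-\infty$ to $1$ at $t=+\infty$.$^{2}$

## III. The effect of the flux line on the velocity distribution of an arbitrary state

Let $P_t$ be the distribution of $v_y$ at time $t$. We measure its change by the total variation distance,

$$d(P_{t_1},P_{t_2})=\sup_{0\le w\le1}\big[\langle w(v_y)\rangle_{t_2}-\langle w(v_y)\rangle_{t_1}\big].$$

This is the largest change in the probability of any set of velocities. For every $L$, the change of $\langle e^{iv_yL}\rangle$ is at most $2d$ in modulus.

We shall show that *for every state, every flux, all $t_1<t_2$ and every $\delta>0$,*

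$$d(P_{t_1},P_{t_2})\le\coth(\pi\delta)\,\Big[\langle K(D+\delta)\rangle_{t_2}-\langle K(D-\delta)\rangle_{t_1}\Big]. \tag{10}$$

Let $w=w(v_y)$ with $0\le w\le1$, and choose

$$Q(\xi)=c_b\big[w\,K_b(\xi+\delta)+(1-w)\,K_b(\xi-\delta)\big]-w,\qquad c_b=\frac{\cosh b\delta+\cos(b/2)}{\sinh b\delta}. \tag{11}$$

By (6), $K_b(\delta-\frac i2)-K_b(-\delta-\frac i2)=1/c_b$. Hence $w$ cancels from $Q(-i/2)$, and sec. II gives $\langle Q(D)\rangle_{t_2}\ge\langle Q(D)\rangle_{t_1}$. Since $w$ commutes with $D$, the bracket in (11), evaluated at $D$, lies between $K_b(D-\delta)$ and $K_b(D+\delta)$. Therefore

$$\langle w\rangle_{t_2}-\langle w\rangle_{t_1}\le c_b\big[\langle K_b(D+\delta)\rangle_{t_2}-\langle K_b(D-\delta)\rangle_{t_1}\big].$$

As $b\to\pi$ we have $c_b\to\coth\pi\delta$, and (10) follows. By convexity it holds for mixed states as well.

The bracket in (10) is the advance of the clock, with its zero displaced by an action $\delta\hbar$ at each end. For $\delta=1$ the coefficient is already below $1.004$, and no coefficient below $1$ is possible.$^{3}$ Thus, up to a blurring of order $\hbar$ in $D$, the velocity distribution changes by no more than the probability of crossing the line $x=0$.

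The limits $P_{\pm\infty}$ exist.$^{2}$ Choose $e^{\pi\delta}=2$, so that $\coth\pi\delta=5/3$, $K(D+\delta)\le2K(D)$ and $1-K(D-\delta)\le2[1-K(D)]$. Sending one of the two times in (10) to infinity, we obtain

$$d(P_{-\infty},P_t)\le\tfrac{10}3\,\langle K\rangle_t,\qquad d(P_t,P_{+\infty})\le\tfrac{10}3\,\big(1-\langle K\rangle_t\big). \tag{12}$$

The exchange is thus confined to the interval in which the clock advances. Up to universal factors, the beginning of this interval can be bounded using the free incoming packet alone, and its end using the free outgoing packet.$^{4}$

The derivation of (10) did not use the form of the phase in (1). The inequality therefore holds for any number of flux lines, of any strengths, on the line $x=0$.

## IV. The effect of the flux line on an incident beam

We return to a single flux line and ask what is exchanged. Let the incoming state be any normalized free packet with $v_x>0$,

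$$\phi_t=\frac1{2\pi}\int_0^\infty k\,dk\int_{-\pi/2}^{\pi/2}d\theta\;f(k,\theta)\,e^{ik(x\cos\theta+y\sin\theta)-ik^2t/2}. \tag{13}$$

Put $\nu=\alpha/2\pi$ and $s=\sin(\alpha/2)$. We change from $\theta$ to a variable $u$, and introduce its conjugate $\Xi$:

$$\sin\theta=\tanh u,\qquad g(k,u)=e^{i(\nu-\frac12)\theta}\sqrt{\cos\theta}\;f(k,\theta),\qquad \Xi g=-i\,\partial_ug . \tag{14}$$

The map $f\mapsto g$ is unitary from $L^2(d\theta)$ to $L^2(du)$, and $\Xi$ is a constant of the free motion. Classically $\Xi$ is $\cos\theta$ times the angular momentum about the flux line. The number

$$\eta=\Big\langle\phi,\frac1{\cosh\pi\Xi}\,\phi\Big\rangle\le1 \tag{15}$$

thus measures the part of the beam that passes within about a wavelength of the flux line, or grazes the line $x=0$.

We shall show that *the exact solution with incoming state $\phi$ is*

$$\Psi_t=\Theta(-x)\,(\phi_t+\phi^{\rm ref}_t)+\Theta(x)\,\phi^{\rm tr}_t+\mathcal E_t , \tag{16}$$

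*where $\phi^{\rm tr}$ and $\phi^{\rm ref}$ are free packets moving to the right and to the left,*

$$\phi^{\rm tr}=\frac{e^{\pi\Xi}+e^{-i\alpha}e^{-\pi\Xi}}{2\cosh\pi\Xi}\,\phi,\qquad \|\phi^{\rm ref}\|^2=s^2\Big\langle\phi,\frac1{\cosh^2\pi\Xi}\,\phi\Big\rangle , \tag{17}$$

*and where, at all times,*

$$\|\mathcal E_t\|\le s\sqrt\eta . \tag{18}$$

The bound (18) cannot be lowered for any $\alpha$ or any $0<\eta<1$.$^{5}$

We first derive (16). Set $f=0$ on $-3\pi/2<\theta<-\pi/2$ and continue it by $f(\theta+2\pi)=e^{-i\alpha}f(\theta)$. Then $f=\sum f_\mu e^{i\mu\theta}$ with $\mu\in\mathbb Z-\nu$. Let $f_+$ and $f_-$ be the parts with $\mu>0$ and $\mu<0$. They are analytic for $\mathrm{Im}\,\theta>0$ and $\mathrm{Im}\,\theta<0$, respectively. Put $F=f_++e^{-i\alpha}f_-=\sum F_\mu e^{i\mu\theta}$; this is the known scattering matrix [9] applied to $f$. With polar angle $-3\pi/2<\varphi<\pi/2$, the partial waves of [1] give the solution

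$$\Psi_t=\sum_\mu\int_0^\infty k\,dk\;e^{-ik^2t/2}\,F_\mu(k)\;i^{|\mu|}J_{|\mu|}(kr)\,e^{i\mu\varphi}. \tag{19}$$

Here $\mu$ is the kinetic angular momentum, which is conserved and gauge invariant.

The two half planes are $|\varphi-\varphi_0|<\pi/2$, with $\varphi_0=0$ and $\varphi_0=-\pi$. In each we use the Schläfli-Sommerfeld integral [13],

$$i^{|\mu|}J_{|\mu|}(kr)\,e^{i\mu\varphi}=\frac1{2\pi}\int e^{ikr\cos(\theta-\varphi)+i\mu\theta}\,d\theta . \tag{20}$$

For $\mu>0$, the variable $\theta-\varphi_0$ descends from $-\frac\pi2+i\infty$ to $-\frac\pi2$, runs along the real axis to $\frac{3\pi}2$, and rises to $\frac{3\pi}2+i\infty$. For $\mu<0$ it rises from $-\frac{3\pi}2-i\infty$ to $-\frac{3\pi}2$, runs to $\frac\pi2$, and descends to $\frac\pi2-i\infty$.

Insert (20) in (19).$^{6}$ The real segments give free packets. The directions pointing toward the line $x=0$, that is $\frac\pi2<\theta-\varphi_0<\frac{3\pi}2$, receive the amplitude

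$$f_+(\theta)+e^{-i\alpha}f_-(\theta-2\pi)=f(\theta).$$

This gives $\phi_t$ on the left and nothing on the right. The directions pointing away from the line receive $F(\theta)$. So $\phi^{\rm tr}$ has the amplitude $F$ on $|\theta|<\frac\pi2$, and $\phi^{\rm ref}$ has the amplitude $F=(1-e^{-i\alpha})f_+$ on $-\frac{3\pi}2<\theta<-\frac\pi2$.

The two vertical segments of each contour have opposite orientations, and their integrands differ by the factor $e^{-i\alpha}$. Hence $\mathcal E_t$ consists of four evanescent waves,

$$\frac1{2\pi}\int_0^\infty k\,dk\int_0^\infty d\beta\;B(k,\beta)\,e^{-k|x|\sinh\beta\,\pm\,iky\cosh\beta\,-\,ik^2t/2}, \tag{21}$$

one for each half plane and each sign of $p_y$. They are mutually orthogonal. The four values of $|B|$ are $2s|f_+(\pm\frac\pi2+i\beta)|$ and $2s|f_-(\pm\frac\pi2-i\beta)|$.

Next we bound the norm of (21). Put $\kappa=k\sinh\beta$ and $q=k\cosh\beta$, so that $k\,dk\,d\beta=d\kappa\,dq$. Integration over $y$ and $x$ shows that the squared norm is at most

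$$\frac1{2\pi}\int_0^\infty dq\int_0^q\!\!\int_0^q\frac{|B(\kappa,q)|\,|B(\kappa',q)|}{\kappa+\kappa'}\,d\kappa\,d\kappa' , \tag{22}$$

which does not depend on $t$. We apply Schur's inequality $2|B||B'|\le|B|^2h'/h+|B'|^2h/h'$, where primes denote values at $\kappa'$ and $h(\kappa)=[\kappa(q-\kappa)]^{-1/2}$. Since

$$\frac1{h(\kappa)}\int_0^q\frac{h(\kappa')\,d\kappa'}{\kappa+\kappa'}=\pi\sqrt{\frac{q-\kappa}{q+\kappa}}=\pi e^{-\beta}, \tag{23}$$

expression (22) is at most $\frac12\int k\,dk\,d\beta\,e^{-\beta}|B|^2$. Thus

$$\|\mathcal E_t\|^2\le2s^2\sum_\pm\int k\,dk\,d\beta\;e^{-\beta}\Big[|f_+(\pm\tfrac\pi2+i\beta)|^2+|f_-(\pm\tfrac\pi2-i\beta)|^2\Big]. \tag{24}$$

It remains to express $f_\pm$ through $\Xi$. Write $z=e^{i\theta}$ and $z^{a}=e^{ia\theta}$. Cauchy's formula gives, for $|z|<1$ and $|z|>1$ respectively,

$$f_\pm(\theta)=\pm\frac{z^{1-\nu}}{2\pi i}\int_{|\theta'|<\pi/2}\frac{z'^{\,\nu-1}f(\theta')}{z'-z}\,dz' . \tag{25}$$

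This can be diagonalized in the same way as the finite Hilbert transform [14]. Let $\zeta(u)=\cosh\frac u2-i\sinh\frac u2$, which equals $e^{-i\theta/2}/\sqrt{\cos\theta}$ for real $u$. Then

$$z=\frac{\zeta(-u)}{\zeta(u)},\qquad dz=\frac{i\,du}{\zeta(u)^2},\qquad z'-z=\frac{2i\sinh\frac12(u'-u)}{\zeta(u)\zeta(u')},$$

and (25) becomes a convolution,

$$f_\pm=\pm z^{1-\nu}\zeta(u)\,G(u),\qquad G(u)=\frac i{4\pi}\int_{-\infty}^\infty\frac{g(u')\,du'}{\sinh\frac12(u-u')}. \tag{26}$$

From $\int e^{-i\xi u}du/\cosh(u/2)=2\pi/\cosh\pi\xi$ and a shift of contour, we have for real $u$

$$G(u\pm i\lambda)=\pm\frac{e^{\pm(\pi-\lambda)\Xi}}{2\cosh\pi\Xi}\,g(u),\qquad 0<\lambda<2\pi . \tag{27}$$

Also, along any curve,

$$|f_\pm|^2\,|d\theta|=|z|^{1-2\nu}\,|G|^2\,|du| . \tag{28}$$

We need three values of $\lambda$. The limit $\lambda\to0$ is the right half of the unit circle. There $f_\pm=(1+e^{\mp2\pi\Xi})^{-1}f$, which is the first formula of (17). The value $\lambda=\pi$ is the left half of the circle, and gives the second.

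At $\lambda=\pi/2$ we have $z=i\tanh\frac u2$ for the upper sign and $z=i\coth\frac u2$ for the lower. These trace exactly the four rays in (24). On them $|z|=e^{\mp\beta}$, so that $e^{-\beta}|z|^{1-2\nu}\le1$. Therefore

$$\|\mathcal E_t\|^2\le2s^2\Big\langle\phi,\frac{e^{\pi\Xi}+e^{-\pi\Xi}}{4\cosh^2\pi\Xi}\,\phi\Big\rangle=s^2\eta ,$$

which is (18). Finally, $\|\mathcal E_t\|\to0$ as $t\to\pm\infty$, by the Riemann-Lebesgue lemma in $\kappa$ and dominated convergence, with (22) as the dominating integral. Hence $\Psi_t-\phi_t\to0$ as $t\to-\infty$, and (19) is the required solution.

We can now read off the velocity distribution. The function $\Theta(-x)\phi_t+\Theta(x)\phi^{\rm tr}_t$ has norm at most $\sqrt2$, and by (16)–(18) it lies within $2s\sqrt\eta$ of $\Psi_t$. Since $2(1+\sqrt2)<5$, every function $w(v_y)$ with $|w|\le1$ satisfies

$$\Big|\langle w\rangle_t-\langle\phi_t,\Theta(-x)\,w\,\phi_t\rangle-\langle\phi^{\rm tr}_t,\Theta(x)\,w\,\phi^{\rm tr}_t\rangle\Big|\le5s\sqrt\eta . \tag{29}$$

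To this accuracy, the part of the beam that has not reached the line $x=0$ has undergone none of the exchange, and the part that has passed it has undergone all of it.

For this the beam need not avoid the flux line. Suppose only that its directions lie in $|\theta|\le\theta_0<\pi/2$. Then $g$ vanishes outside $|u|\le\tan\theta_0$. By the Schwarz inequality, the probability density of $\Xi$ is at most $(\tan\theta_0)/\pi$. Since $\int d\xi/\cosh\pi\xi=1$,

$$\eta\le\frac{\tan\theta_0}{\pi}. \tag{30}$$

For $\theta_0=10^{-4}$ this gives $\sqrt\eta<0.006$, whatever the energy, shape and aim of the beam.

## V. The effect of the flux line on two wavepackets

Consider now the arrangement of [2],

$$\phi=\frac{\phi_1+\phi_2}{\sqrt2},\qquad \phi_1=\chi(x)\,\psi(y+\tfrac L2),\qquad\phi_2=\chi(x)\,\psi(y-\tfrac L2), \tag{31}$$

where the free packets are specified at $t=0$. The functions $\chi$ and $\psi$ are normalized, $\chi$ contains only positive momenta, and $\psi$ vanishes outside $|y|<L/2$. Let $N(t)=\int_0^\infty|\chi_t|^2dx$ be the probability that the freely moving packets lie beyond the line $x=0$.

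Classically $\phi_1$ would have positive angular momentum and $\phi_2$ negative. Let $\epsilon_1$ be the probability that $\mu<0$ for $\phi_1$, and $\epsilon_2$ the probability that $\mu>0$ for $\phi_2$. These are the probabilities of passing on the wrong side. Let $\epsilon$ be the larger of the two. For smooth packets of fixed shape and fixed velocity, $\epsilon$ decreases faster than any power of $L$.$^{7}$

For $\phi_1$ we have $F-f=(e^{-i\alpha}-1)f_-$, so that

$$\|\phi_1^{\rm ref}\|^2+\|\phi_1^{\rm tr}-\phi_1\|^2=4s^2\epsilon_1 .$$

Also $\epsilon_1=\langle f,f_-\rangle=\langle(1+e^{2\pi\Xi})^{-1}\rangle$. Since $1/\cosh\pi\xi\le2(1+e^{2\pi\xi})^{-1/2}$, this packet has $\eta\le2\sqrt{\epsilon_1}$. By (16) and (18), its exact evolution stays within $s(2\epsilon^{1/2}+\sqrt2\,\epsilon^{1/4})$ of $\phi_{1,t}$. For $\phi_2$ we use $F-e^{-i\alpha}f=(1-e^{-i\alpha})f_+$, and obtain the same bound with the factor $e^{-i\alpha}$ attached on $x>0$. Adding the two, we find at all times

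$$\Big\|\Psi_t-\frac{\phi_{1,t}+e^{-i\alpha\Theta(x)}\phi_{2,t}}{\sqrt2}\Big\|\le(2\sqrt2+2)\,s\,\epsilon^{1/4}\le5s\,\epsilon^{1/4}. \tag{32}$$

The comparison state is normalized, and factorizes in each half plane. Its modular velocity is $\frac12$ on the left and $\frac12e^{-i\alpha}$ on the right. Consequently

$$\Big|\langle e^{iv_yL}\rangle_t-\tfrac12-\tfrac12\,(e^{-i\alpha}-1)\,N(t)\Big|\le10\,s\,\epsilon^{1/4}. \tag{33}$$

The result of [2] is recovered on replacing $N(t)$ by a step and dropping the error.

More generally, by (32), $P_t$ lies within a distance $5s\,\epsilon^{1/4}$ of the distribution

$$|\hat\psi(v_y)|^2\,\Big[1+\big(1-N(t)\big)\cos v_yL+N(t)\cos(v_yL+\alpha)\Big], \tag{34}$$

where $\hat\psi$ is the Fourier transform of $\psi$. The cases $N=0$ and $N=1$ appear in [4]. In between, the old fringes fade while the shifted ones grow. At $N=\frac12$ the visibility is $|\cos(\alpha/2)|$, so that for $\alpha=\pi$ the fringes disappear and then return. The velocity measurements proposed in [2, 4] could test this.

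## VI. Discussion

The time assigned to the A-B effect in [2] does not depend on idealizing the wavepackets. By (10) and (12), the change of the velocity distribution is tied to the crossing of a line through the flux in every state, diffraction included. By rotational symmetry, each component of the velocity has its own such line, parallel to that component.

The exchange nevertheless takes time. If $\Delta E$ is the spread of $p_x^2/2$ in $\chi$, the Mandelstam-Tamm inequality [15] gives $|\dot N|\le2\Delta E\sqrt{N(1-N)}$, which limits how abrupt (33) can be. The exchange need not even be monotonic. There are packets of positive momentum for which $N(t)$ decreases for a while [16]. For these, and large $L$, part of the exchange is temporarily undone.

The flux line may also recoil. Give it a mass $M$, and use the Galilean invariant coupling of [17], in which $m\vec v=\vec p-\frac ec\vec A$ and $M\vec V=\vec P+\frac ec\vec A$, with $\vec A$ a function of the relative position. Then $m\vec v+M\vec V$ is conserved. At each of its values the relative motion is governed by (2) with the reduced mass, and both $v_y$ and $V_y$ are functions of the relative velocity. Hence (10), with $D$ formed from the relative position and kinetic momentum, holds for the joint distribution of $v_y$ and $V_y$. One clock serves both partners of the exchange.

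Our results concern a nonrelativistic particle and a flux line of zero radius. We have not treated a thick solenoid, or the modular angular velocity also considered in [2].

## Footnotes

**1.** Cut off the integral (5) at $\sigma=\varepsilon>0$. The weight decays as $e^{-\pi\sigma/b}$, faster than $e^{-\sigma}$. The cut off integral of dilations therefore converges absolutely in the Sobolev norm $H^1$ of each half plane, and (7) holds for it. As $\varepsilon\to0$, the cut off functions converge pointwise and boundedly on the lines $\mathrm{Im}\,\xi=0,-\frac12,-1$. By the spectral theorem the wavefunctions converge in $H^1$, and so their boundary values converge too.

**2.** The map from $f$, given on the whole circle, to $\Psi_0$ in (19) is unitary, by the unitarity of the Hankel transforms. Every state is thus a sum of a beam from the left and a beam from the right. Sec. IV, which does not use the clock, shows that the first approaches a free packet in norm as $t\to\pm\infty$. The second is obtained from a beam of the first kind by a rotation through $\pi$ and a constant phase on one half plane. Hence $P_{\pm\infty}$ exist. For free motion $D(t)=D+tp_x^2$, so the distribution of $D(t)/t$ tends to that of $p_x^2$, which has no weight at zero. Therefore $\langle K(D+\delta)\rangle_t$ tends to $0$ and $1$, for every $\delta$.

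**3.** For $\alpha=\pi$, the packets $g=\rho\,g_n$ of footnote 5 are reflected with probability tending to $1$, by (17). Turn them through a right angle about the flux line. Then $v_y$ reverses its sign, and $d(P_{-\infty},P_{+\infty})\to1$, while the bracket in (10) equals $1$. Now mix such a state, with weight $p$, with a copy delayed far beyond $t_2$. Both $d$ and the bracket can then be brought arbitrarily close to $p$, for any $0<p<1$.

**4.** Let $\phi_t$ be the free incoming packet and $\Delta=\|\Psi_t-\phi_t\|$. The derivation of (10) applies unchanged to the two component wavefunction $(a^{1/2}\Psi_t,\,a^{-1/2}\phi_t)$, $a>0$, whose components see the fluxes $\alpha$ and $0$. Take for $w$ the projection on $(1,-1)/\sqrt2$. With $e^{\pi\delta}=2$, $K_+=K(D+\delta)$ and $t_1\to-\infty$, this gives

$$\tfrac12\Delta^2\le\tfrac53\big[a\langle K_+\rangle_\Psi+a^{-1}\langle K_+\rangle_\phi\big].$$

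Insert $\langle K_+\rangle_\Psi\le2\langle K_+\rangle_\phi+2\Delta^2$ and $a=3/40$. Then $\Delta^2\le90\langle K_+\rangle_\phi\le180\langle K\rangle_\phi$, and so $\langle K\rangle_\Psi\le362\langle K\rangle_\phi$. The same argument, with $1-w$ and $t_2\to+\infty$, compares $1-K$ in $\Psi_t$ and in the outgoing packet. These constants have not been optimized.

**5.** Take $g=\rho(k)g_n(u)$ with $g_n(u)=n^{-1/2}g_1(u/n)$. Here $\rho$ and $g_1$ are real, smooth and normalized, with compact supports in $(0,\infty)$ and $(1,2)$. As $n\to\infty$, $\|\Xi g\|\to0$ and $\eta\to1$. By (27), $G(u\pm i\pi/2)=\pm g/2+o(1)$ in norm. By (22), (23) and (28), the $o(1)$ term contributes $o(1)$ to $\mathcal E_0$.

The main term lies on the two rays $\theta=\frac\pi2\pm i\beta$, where $\kappa/q=1/\cosh u$ is exponentially small. We have $\zeta(u+\frac{i\pi}2)=\sqrt2\cosh\frac u2$ and $\zeta(u-\frac{i\pi}2)=-i\sqrt2\sinh\frac u2$. Hence on each ray, up to a constant phase and an error $o(1)$ in norm,

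$$B=s\,\rho(q)\sqrt{q/\kappa}\;g_n\big(\ln(2q/\kappa)\big).$$

At $t=0$ the squared norm of (21) is (22) with $|B||B'|$ replaced by $B\bar B'$. Each ray therefore contributes

$$\frac{s^2}{2\pi}\iint\frac{g_n(u)\,g_n(u')}{2\cosh\frac12(u-u')}\,du\,du'+o(1)\;\longrightarrow\;\frac{s^2}2 ,$$

and $\|\mathcal E_0\|\to s$.

For a prescribed $\eta<1$, superpose this packet, with weight $p$, on a packet of disjoint energies whose aperture tends to zero. By (30) and (18) the latter contributes nothing to $\eta$ or $\mathcal E_0$ in the limit. Adjusting $p$ to give the prescribed $\eta$, we have $p\to\eta$ and $\|\mathcal E_0\|\to s\sqrt\eta$.

**6.** The interchange of sums and integrals is immediate for finitely many $f_\mu(k)$, smooth and of compact support in $k>0$, with no restriction on directions. Every term obtained is a bounded linear function of $f$ in $L^2$, so the identity extends to all $f$. For the evanescent terms, boundedness follows from (24) and Hilbert's inequality. For real $\theta$,

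$$\int_0^\infty e^{-\beta}|f_\pm(\theta\pm i\beta)|^2d\beta\le\sum_{\pm\mu,\,\pm\mu'>0}\frac{|f_\mu||f_{\mu'}|}{1+|\mu|+|\mu'|}\le\pi\sum_\mu|f_\mu|^2 .$$

**7.** Precisely, let $\psi$ and $\hat\chi$ be infinitely differentiable with compact support, and let $\hat\chi$ vanish below some $p_0>0$. For $\phi_1$,

$$f_\mu(k)=\frac1{2\pi}\int_{-\pi/2}^{\pi/2}e^{-i\mu\theta+\frac i2kL\sin\theta}\,\hat\chi(k\cos\theta)\,\hat\psi(k\sin\theta)\,d\theta .$$

For $\mu<0$, the derivative of the phase is at least $|\mu|+p_0L/2$ on the support, and its higher derivatives are at most $k/p_0$ times as large. The amplitude and its derivatives decrease rapidly in $k$. Integrating by parts $n$ times gives $|f_\mu(k)|\le C_n(1+k)^{-2}(|\mu|+p_0L/2)^{-n}$. Hence $\epsilon_1=O(L^{1-2n})$ for every $n\ge1$. The same holds for $\epsilon_2$.
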